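\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Lie}{\operatorname{Lie}}

\title{Abelian composition factors and\\ rational elements of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

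\begin{document}
\maketitle

\begin{abstract}
We prove that if the elements of prime power order in a finite group are rational, then its abelian composition factors have order $2$, $3$, or $5$. Guo, Liu and Xiong recently established this bound, proposed by Thompson, assuming that all elements are rational. Usually two primes suffice: for distinct primes $p$ and $r$, some group whose $p$-elements and $r$-elements are rational has a composition factor of order $p$ if and only if the $r$-part of $p-1$ is at most $4$. We also solve the corresponding problem for every set of odd primes.
\end{abstract}

\section{Introduction}

An element $g$ of a finite group $G$ is \emph{rational} if it is conjugate to every generator of $\langle g\rangle$. Equivalently, all characters of $G$ take rational values at $g$. The group is \emph{rational} if all its elements are. Gow \cite{Gow} showed that no prime larger than $5$ divides the order of a solvable rational group. Feit and Seitz \cite{FS} determined the nonabelian composition factors of rational groups. Thompson \cite{Th} bounded the orders of the abelian ones by $11$ and proposed the bound $5$, which Guo, Liu and Xiong \cite{GLX} have now proved.

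We show that this bound needs no assumption on elements whose order has more than one prime divisor. For a prime $s$, say that $G$ is \emph{rational at $s$} if all its $s$-elements are rational. This property passes to quotients.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group with a composition factor of prime order $p$. If $G$ is rational at every prime $s\le p$, then $p\in\{2,3,5\}$.
\end{theorem}

The groups $C_2$, $S_3$ and $\F_5^2\rtimes Q_8$ realize the three primes. The hypothesis is strictly weaker than rationality: the dihedral group of order $24$ and $M_{12}.2$ are rational at every prime but are not rational. The second example shows that the Feit--Seitz list does not apply here. We use neither that list nor Thompson's bound. Rationality of the elements of \emph{prime} order would not suffice, as $\AGL_1(17)$ shows.

Except when $p$ is $7$ or $13$, two primes already exclude a given $p\ge7$. We determine exactly which pairs do so. Write $m_r$ for the $r$-part of an integer $m$.

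\begin{theorem}\label{thm:two}
Let $p$ and $r$ be distinct primes. There is a finite group that is rational at $p$ and at $r$ and has a composition factor of order $p$ if and only if $(p-1)_r\le4$.
\end{theorem}

\begin{theorem}\label{thm:odd}
Let $\pi$ be a set of odd primes and let $p\in\pi$. There is a finite group that is rational at every member of $\pi$ and has a composition factor of order $p$ if and only if both of the following hold.
\begin{enumerate}
\item $(p-1)_r\le3$ for all $r\in\pi$.
\item If $3\in\pi$ and $p\equiv1\pmod3$, then no member of $\pi$ divides $p+1$.
\end{enumerate}
In particular, the orders of the abelian composition factors of groups that are rational at every odd prime are exactly $2$, $7$ and the Fermat primes.
\end{theorem}

All three theorems rest on a result about linear groups. Fix a prime $p\ge7$, a prime $r$, and an element $\lambda\in\F_p^\times$ of order
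\[
 \ell=r\quad\text{if $r$ is odd},\qquad \ell=8\quad\text{if $r=2$}.
\]
If $H$ acts linearly on $V$, call $v\in V$ \emph{fused} if $hv=\lambda v$ for some $h\in H$. The action has the \emph{$\lambda$-eigenvector property} if every vector is fused. If $G$ is rational at $p$, then its action on each chief factor of $p$-power order has this property.

An irreducible $\F_pH$-module $V$ is a direct sum $\bigoplus_iW_i$ of \emph{blocks}, permuted transitively by $H$, such that the stabilizer of $W=W_1$ induces a primitive irreducible group $L\le\GL(W)$. We call $(L,W)$ a \emph{primitive block} of $V$. Let $\Lie(p)$ denote the class of simple groups of Lie type in characteristic $p$.

\begin{theorem}\label{thm:linear}
Let $H$ be a finite group that is rational at $r$ and has no composition factor in $\Lie(p)$. Let $(L,W)$ be a primitive block of an irreducible $\F_pH$-module $V$ with the $\lambda$-eigenvector property. Then $r=3$, $|L|_3=3$, and one of the following holds.
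\begin{enumerate}
\item $p=19$, $\dim W=2$ and $\SL_2(5)\lhd L$.
\item $p=7$, $L\le\Sp(W)$, and either $\dim W=2$ and $L=2.S_4$, or $\dim W=4$ and $L$ is $2^{1+4}_-.A_5$ or $2^{1+4}_-.S_5$.
\end{enumerate}
\end{theorem}

The eigenvector property goes back to Gow \cite{Gow} and Farias e Soares \cite{Soares}; for recent work on solvable groups see \cite{Debon,DT}. Our main new tool is Proposition~\ref{prop:descent}. It transfers an inequality between eigenvalue multiplicities from $V$ to a block, using only $r$-elements, and replaces the Clifford-theoretic refinement of \cite{GLX}. From \cite{GLX} we take two quartic invariants and a lemma on extraspecial groups over $\F_7$. We also adapt an invariant of degree $8$ and a count in dimension $4$ given there. Covering a space by eigenspaces is a standard method in the study of regular orbits; see \cite{Lee}. Our proofs depend on the classification of finite simple groups through \cite{Atlas,HM,KL,Seress}.

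\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:sylow} proves the multiplicity inequality, and Section~\ref{sec:admissible} collects the properties inherited by a primitive block. Section~\ref{sec:fitting} converts them into a lower bound on the number of $r$-elements. Section~\ref{sec:determination} uses this bound to prove Theorem~\ref{thm:linear}. Section~\ref{sec:seven} treats the three groups left in characteristic $7$, and Section~\ref{sec:proofs} completes the proofs.

\medskip
\noindent\textbf{Notation.}
All groups are finite, apart from one algebraic group in Lemma~\ref{lem:lie}. We write $H_i$ for the stabilizer of the block $W_i$. The \emph{support} of a vector is the set of indices of its nonzero components. Names such as $U_5(2)$ and $O_8^+(2)$ denote simple groups, as in \cite{Atlas}.

\section{Sylow pairs and direct sums}\label{sec:sylow}

In this section $H$ acts on a finite-dimensional space $V$ over any field containing an element $\lambda$ of multiplicative order $\ell$.

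For $0\ne v\in V$, let $K$ be a Sylow $r$-subgroup of $\{h\in H:hv\in\langle\lambda\rangle v\}$, and define $\varphi:K\to\langle\lambda\rangle$ by $hv=\varphi(h)v$. We call $(K,\varphi)$ a \emph{Sylow pair at $v$}. It is unique up to conjugacy, and $\ker\varphi$ is a Sylow $r$-subgroup of $C_H(v)$. The vector $v$ is fused exactly when $\varphi$ is onto. In that case, by the Frattini argument, the normalizer of any Sylow subgroup of $C_H(v)$ contains an $r$-element sending $v$ to $\lambda v$. We write $m_V(\varphi)$ for the dimension of the $\varphi$-eigenspace of $K$ on $V$.

\begin{lemma}\label{lem:lines}
Let $v,w$ be nonzero vectors, and suppose that a Sylow $r$-subgroup of $C_H(v)$ fixes $w$.
\begin{enumerate}
\item If $gv=v$ and $gw=\beta w$, then $\beta$ has order prime to $r$.
\item Suppose that some $y\in H$ multiplies both $v$ and $w$ by $\lambda$. If $g$ is an $r$-element with $gv=\lambda^cv$ and $gw=\beta w$, then $\beta=\lambda^c$.
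\end{enumerate}
\end{lemma}

\begin{proof}
The given Sylow subgroup is also a Sylow subgroup of the stabilizer in $C_H(v)$ of the line through $w$. This gives (1). For (2), apply (1) to $y^{-c}g$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $H$ permute the summands of $V=\bigoplus_iW_i$, and suppose that the Brauer or ordinary character of $V$ is rational on $r$-elements. Let $\Delta\subseteq\bigcup_i(W_i\setminus\{0\})$ be invariant under $H$ and $\lambda$ and meet every line of every $W_i$. Suppose that each vector whose nonzero components lie in $\Delta$ is fused. If $(K,\varphi)$ is a Sylow pair at $v\in\Delta\cap W_1$, then
\[
 m_{W_1}(\varphi)\le m_{W_1}(\varphi^j)\qquad\text{for all $j$ prime to $r$}.
\]
\end{proposition}

\begin{proof}
Put $Q=\ker\varphi$. Choose $P\ge Q$ maximal among the $r$-subgroups that fix some vector with first component $v$. Then $P\cap H_1=Q$. Let $O$ be the $P$-orbit of the index $1$, and let $u$ be the sum of the $P$-orbit of $v$. Thus $u$ has support $O$ and first component $v$. By maximality, $P$ is a Sylow subgroup of $C_H(u+w)$ for every $w\in C_V(P)$ whose support is disjoint from $O$.

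Taking $w=0$, we find an $r$-element $x\in N_H(P)$ with $xu=\lambda u$. After multiplying by an element of $P$, we may assume that $x\in H_1$. Then $xv=\lambda v$ and $x^\ell\in Q$, and we may take $K=Q\langle x\rangle$. Write
\[
 C_V(P)=\bigoplus_{O'}U_{O'},
\]
where $O'$ runs over the $P$-orbits of indices and $U_{O'}$ is supported on $O'$. Projection to $W_1$ identifies $U_O$ with $C_{W_1}(Q)$ as an $\langle x\rangle$-module.

Let $O'\ne O$, and let $0\ne w\in U_{O'}$ have its nonzero components in $\Delta$. We claim that some element multiplies both $u$ and $w$ by $\lambda$. For $t\in\{1,\lambda\}$, choose an $r$-element $y_t\in N_H(P)$ multiplying $u+tw$ by $\lambda$. It permutes $\{O,O'\}$, so the claim holds unless both $y_1$ and $y_\lambda$ interchange $O$ and $O'$. In that case $r=2$ and
\[
 y_1u=\lambda w,\quad y_1w=\lambda u,\qquad
 y_\lambda u=\lambda^2w,\quad y_\lambda w=u.
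\]
Hence $y_1^2(y_1^{-1}y_\lambda)^{-2}$ fixes $u$ and multiplies $w$ by $\lambda^4=-1$. This contradicts Lemma~\ref{lem:lines}(1) and proves the claim.

Let $c$ be the length of the $\langle x\rangle$-orbit of $O'$. The element $x^c$ is diagonalizable on $U_{O'}$, and each eigenvector can be rescaled so that its nonzero components lie in $\Delta$. By the claim and Lemma~\ref{lem:lines}(2), $x^c$ acts on $U_{O'}$ as the scalar $\lambda^c$. So the eigenvalues of $x$ on $\bigoplus_{i<c}x^iU_{O'}$ are the $c$th roots of $\lambda^c$, all with the same multiplicity. It follows that on $\bigoplus_{O'\ne O}U_{O'}$ the multiplicity of $\lambda$ is at least that of $\lambda^j$.

On $C_V(P)$ these two multiplicities are equal, because the character of the $r$-group $P\langle x\rangle$ on $V$ is rational. Subtracting gives the required inequality on $U_O$.
\end{proof}

\section{Admissible pairs}\label{sec:admissible}

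\begin{definition}
Let $L\le\GL(W)$ be primitive and irreducible over $\F_p$. The pair $(L,W)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item Some normal subgroup of $L$ without composition factors in $\Lie(p)$ has the $\lambda$-eigenvector property on $W$.
\item Every Sylow pair $(K,\varphi)$ satisfies $m_W(\varphi)\le m_W(\varphi^j)$ for all $j$ prime to $r$.
\item For every Sylow pair $(K,\varphi)$, the character $\varphi$ is nontrivial on $K\cap L'$.
\end{enumerate}
\end{definition}

For odd $r$, condition (A3) says that $L'$ has the $\lambda$-eigenvector property.

\begin{proposition}\label{prop:admissible}
Under the hypotheses of Theorem~\ref{thm:linear}, the pair $(L,W)$ is admissible.
\end{proposition}

\begin{proof}
Condition (A2) is Proposition~\ref{prop:descent}, with $\Delta$ the set of all nonzero vectors of the blocks.

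Suppose that (A3) fails at $v$. Identify $\langle\lambda\rangle$ with a subgroup of $\mathbb C^\times$. The character by which $\{g\in L:gv\in\langle\lambda\rangle v\}$ acts on $v$ is then trivial on the intersection of this group with $L'$. So it extends to a complex linear character $\nu$ of $L$. Let $\bigoplus_i\mathbb Ce_i$ be the module induced from $\nu$, viewed as a character of $H_1$, and put $\Delta=He_1$. The map $hv\mapsto he_1$ is well defined, respects the indices of the blocks, and commutes with $H$ and $\lambda$. Hence every vector with nonzero components in $\Delta$ is fused. Proposition~\ref{prop:descent} now puts both $\varphi$ and $\varphi^{-1}$ in the line $\mathbb Ce_1$, which is absurd.

For (A1), take a chain $H=J_0>J_1>\dots>J_m=H_1$ in which each subgroup is maximal in the preceding one. Let $V_i$ be the sum of the $J_i$-translates of $W$. We construct subgroups $M_i\lhd J_i$ that have no composition factor in $\Lie(p)$ and have the $\lambda$-eigenvector property on $V_i$. Start with $M_0=H$. Let $\Pi=J_i/B$ be the primitive permutation group induced by $J_i$ on the translates of $V_{i+1}$.

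Suppose first that some nonempty set $\Sigma$ of translates has a stabilizer of order prime to $r$ in $\Pi$. We may assume that $V_{i+1}\in\Sigma$. Extend a given nonzero vector of $V_{i+1}$ to a vector with support $\Sigma$. An $r$-element of $M_i$ multiplying the latter by $\lambda$ lies in $B$. So we can take $M_{i+1}=M_i\cap B$.

If there is no such set, take $M_{i+1}=M_i\cap J_{i+1}$. It suffices to show that a point stabilizer in $M_iB/B$ has no composition factor in $\Lie(p)$. By Seress \cite[Theorem~2]{Seress}, a primitive group without a regular orbit on subsets is alternating, symmetric, or one of $43$ listed groups of degree at most $32$. Among all these groups, a point stabilizer has a composition factor in $\Lie(p)$, with $p\ge7$, in only three cases:
\begin{itemize}
\item $\Pi=\AGL_3(2)$, of degree $8$, with $p=7$. Here $M_iB/B\le2^3$ has trivial point stabilizers.
\item $\Pi=M_{11}$, of degree $12$, with $(p,r)=(11,5)$. Here a set of three points has a stabilizer of order $36$.
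\item $\Pi=\SL_4(2)$, of degree $15$, with $(p,r)=(7,3)$. Here two intersecting lines and a point outside their plane form a set with a stabilizer of order $8$.
\end{itemize}
In the last two cases a set $\Sigma$ exists after all. This completes the construction, and the image of $M_m$ in $L$ satisfies (A1).
\end{proof}

Until the end of Section~\ref{sec:determination}, $(L,W)$ is an admissible pair.

\begin{lemma}\label{lem:galois}
\begin{enumerate}
\item Let $K\le L$ be an $r$-subgroup. If an epimorphism $\varphi:K\to\langle\lambda\rangle$ occurs in $W$, then so does $\varphi^j$ for every $j$ prime to $r$.
\item $L$ contains no scalar of order $r$ if $r$ is odd, and none of order $4$ if $r=2$.
\item If $M\le L$ has the $\lambda$-eigenvector property, then $W$ is not a direct sum of two or more isomorphic $M$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extend $(K,\varphi)$ to a Sylow pair at a $\varphi$-eigenvector and use (A2). A scalar as in (2) would lie in every Sylow pair and prevent $\varphi^{-1}$ from occurring.

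For (3), take a Sylow pair $(K,\varphi)$ of $M$ at a vector $v$ of the first summand. By (1), the second summand contains a $\varphi^{-1}$-eigenvector $w$. Since $v+w$ is fused under $M$, Lemma~\ref{lem:lines}(2) gives $\lambda=\lambda^{-1}$, a contradiction.
\end{proof}

Call a component of $L$ \emph{natural} if it is $A_m$ with $m\ge10$ and its irreducible constituent on $W$ is the fully deleted permutation module.

\begin{lemma}\label{lem:components}
No component of $L$ has its simple quotient in $\Lie(p)$, and no natural component is normal in $L$.
\end{lemma}

\begin{proof}
Let $M$ be as in (A1). By primitivity and Lemma~\ref{lem:galois}(3), $M$ is irreducible, so $C_L(M)$ is abelian. Hence every component lies in $M$, which proves the first assertion.

Suppose that $A_m\lhd L$ is natural, with constituent $Y$. Then $W=Y\otimes W'$, and each $g\in L$ has the form $\sigma_g\otimes g'$ with $\sigma_g\in S_m$. The maps $g'$ form a group $L^\flat\le\GL(W')$. We regard vectors of $W$ as $m$-tuples in $W'$ with sum zero, modulo constant tuples. For independent $v,w\in W'$, put $u=-(v+2w)/3$ and consider
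\[
 (v,v,-2v,0,\dots,0),\qquad (v,w,w,u,u,u,0,\dots,0).
\]
In each tuple the level sets have distinct sizes. So if $g$ multiplies the tuple by $\lambda$, then $\sigma_g$ preserves every level set. The first tuple, which is defined for every $v\ne0$, shows that $L^\flat$ has the $\lambda$-eigenvector property. The second shows that some element of $L^\flat$ multiplies both $v$ and $w$ by $\lambda$.

Let $(K,\varphi)$ be a Sylow pair of $L^\flat$ at $v$. Put $R=\langle(12),(34)\rangle$ if $r=2$, and $R=1$ otherwise. The $r$-group $\widehat K=\{g:\sigma_g\in R,\ g'\in K\}$ maps onto $K$, and the inflation of $\varphi$ occurs in $W$. Its inverse occurs too, by Lemma~\ref{lem:galois}(1). A corresponding eigenvector is fixed by $R\cap A_m$, so it lies in
\[
 C_Y(R\cap A_m)\otimes W'=C_Y(R)\otimes W'.
\]
Therefore $K$ has a $\varphi^{-1}$-eigenvector $w\in W'$. This contradicts Lemma~\ref{lem:lines}(2).
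\end{proof}

\section{The generalized Fitting subgroup and eigenspace coverings}\label{sec:fitting}

\subsection{The factors of an admissible pair}

We recall the standard structure of a primitive linear group. Let $F$ be a maximal subfield of $\End(W)$ normalized by $L$, and put
\[
 q=|F|,\qquad n=\dim_FW,\qquad C=C_L(F),\qquad Z=L\cap F^\times.
\]
Then $L/C$ is cyclic. Each normal subgroup of $L$ contained in $C$ acts homogeneously, with an absolutely irreducible constituent over $F$. By Lemma~\ref{lem:galois}(2), $|Z|_r=1$ for odd $r$, and $|Z|_2\le2$ for $r=2$.

We have $n\ge2$. Otherwise $C=Z$, and $L/O_{r'}(Z)$ is a central extension of a cyclic group. It is therefore abelian, contrary to (A3).

The group $F^*(C)$ is the central product of $Z$, the components, and the nonabelian groups $O_s(C)$. Each nonabelian $O_s(C)$ is a central product of a scalar group and an extraspecial group $s^{1+2m}$. We merge each $L$-class of natural components into its product, and write
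\[
 F^*(C)=ZX_1\cdots X_k.
\]
We call the $X_i$ the \emph{factors}. Let $d_i=d(X_i)\ge2$ be the degree of the irreducible $FX_i$-constituent of $W$. Then $n=e\,d_1\cdots d_k$ for an integer $e\ge1$.

For a factor $X$, let $a(X)$ be the order of the group of automorphisms of $X$ that preserve its constituent. Let $t(X)$ be the number of $r$-elements in that group, and let $T$ be the number of $r$-elements in $C/Z$. Both counts include the identity. Then
\begin{equation}\label{eq:order}
 T\le|C/Z|\le\kappa\prod_ia(X_i),
\end{equation}
where $\kappa\le k!$ counts the permutations of the factors that preserve degrees. If every $r$-element of $C$ normalizes every factor, then also
\begin{equation}\label{eq:t}
 T\le\prod_it(X_i).
\end{equation}

\begin{lemma}\label{lem:orders}
Let $X$ be a factor of degree $d$. Then $a(X)\le14^d$. Moreover, $a(X)\le60$ if $d=2$, and $a(X)<7^{d/2}$ if $d>40$. Consequently $|C/Z|\le14^n$.
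\end{lemma}

\begin{proof}
For an $s$-group we have $d=s^m$ and $a(X)\le s^{2m}|\Sp_{2m}(s)|$. A merged factor is $A_m^j$ with $j\ge2$, by Lemma~\ref{lem:components}. For it, $d\ge(m-2)^j\ge64$ and $a(X)\le(m!)^jj!<2^d$. For the other components, the bounds follow from the tables of Hiss and Malle \cite{HM} and the lower bounds on degrees in \cite[\S5.3]{KL}. The largest value of $a(X)^{1/d}$ occurs for $6.U_4(3)$, where $d=6$ and $a(X)=6531840$. The last assertion follows from \eqref{eq:order}.
\end{proof}

Because of this lemma, every later inspection of quasisimple groups involves only degrees up to $40$. We take degrees, indicators and character fields from \cite{HM}, and class sizes and character values from \cite{Atlas}.

\subsection{Covering by small eigenspaces}

The averaging step in the next proof is an elementary case of a theorem of Guralnick and Mar\'oti \cite{GM}.

\begin{proposition}\label{prop:cover}
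If $r$ is odd, then $q\in\{p,p^2\}$ and
\begin{equation}\label{eq:odd}
 T>q^{\,n-\lfloor n/(r-1)\rfloor}.
\end{equation}
If $r=2$, then $q=p$, $n\ge4$ and
\begin{equation}\label{eq:even}
 2T>p^{\lceil n/2\rceil+1}.
\end{equation}
In particular, $k\ge1$.
\end{proposition}

\begin{proof}
Let $(K,\varphi)$ be a Sylow pair at $v$. Put $Q=\ker\varphi$ and $U=C_W(Q)$, and choose $x\in K$ with $\varphi(x)=\lambda$. By (A2), the $\lambda$-eigenspace of $x$ on $U$ has dimension at most $\dim U/(r-1)$ for odd $r$, and at most $\dim U/4$ for $r=2$.

Extend scalars to an algebraic closure. On each irreducible $K$-constituent of $[W,Q]$, the image of $Q$ is a nontrivial normal subgroup of an $r$-group. It therefore contains a scalar $z$ of order $r$. The $\lambda$-eigenspaces of $g,gz,\dots,gz^{r-1}$ on this constituent are independent. Averaging over the coset $xQ$, we obtain $g\in xQ$ whose $\lambda$-eigenspace on $[W,Q]$ has dimension at most $\dim[W,Q]/r$.

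Suppose that $r$ is odd. By (A3) we may take $x\in C$. Galois descent gives $C_W(Q\cap C)=F\otimes_{F^Q}U$, so the same argument works with $Q\cap C$ in place of $Q$. Thus $W$ is covered by $\lambda$-eigenspaces of $r$-elements of $C$, each of $F$-dimension at most $n/(r-1)$. This proves \eqref{eq:odd}. Lemma~\ref{lem:orders} then gives $q<196<p^3$.

Suppose that $r=2$, so that $p\ge17$. The $\lambda$-eigenspace of $g$ has $\F_p$-dimension at most $\frac12\dim W-\frac14\dim U$, and $\dim U\ge4$ by (A2). If $q=p$, this gives \eqref{eq:even}, since $L$ has at most $2T$ elements of $2$-power order. Assume that $q>p$. We bound the proportion of nonzero vectors covered by the chosen elements $g$, according to the order of $gC$.

There are at most $2\cdot14^n$ elements $g$ in $C$. They cover a proportion at most $2\cdot14^nq^{-(n+1)/2}<0.08$.

If $gC$ has order $2$, write $q=q_0^2$. The $\lambda$-eigenspace of $g$ is an $\F_{q_0}$-space, so it has at most $q_0^{n-1}$ vectors. If $z\in Z$ and $gz$ is also a $2$-element, then $z^{q_0+1}$ is a $2$-element. So $gZ$ contains at most $q_0+1$ elements of $2$-power order. The proportion covered is at most $14^n(q_0+1)q_0^{-n-1}<0.72$.

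Otherwise, write $q=q_1^4$. A power of $g$ lies in a fixed coset of order $4$ in $L/C$ and stabilizes $Fv$. An element of that coset stabilizes at most $(q_1^n-1)/(q_1-1)$ lines over $F$. The proportion covered is at most $14^n\cdot\frac{17}{16}\cdot17^{-3(n-1)}<0.05$.

The three bounds sum to less than $1$, a contradiction.
\end{proof}

\subsection{Invariant polynomials}

\begin{lemma}\label{lem:invariants}
Let $r$ be odd.
\begin{enumerate}
\item The $r$-elements of $L'$ fix every bilinear form or polynomial on $W$ that spans an $L$-invariant $F$-line.
\item They have no common nonzero homogeneous invariant of degree $j\in\{2,4,8\}$ with $j<q$.
\item Suppose that $k=e=1$. Then $X_1$ preserves no nonzero quadratic form. If $X_1$ is a $2$-group, then $q=7$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action on such a line is given by a crossed homomorphism $L\to F^\times$. Since $q\le p^2$, the Sylow $r$-subgroup of $F^\times$ lies in $\F_p$. So the $r$-part of this map is a homomorphism, and (1) follows.

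A polynomial as in (2) is nonzero at some $v\in W$. Condition (A3) at $v$ then gives $\lambda^j=1$, which is false. The first assertion of (3) follows, because an invariant form is unique up to scalars.

For the last assertion we adapt \cite[Lemma~6.5]{GLX}. Let $E$ be generated by the elements of order at most $4$ in $X_1$. Then $E$ is $2^{1+2m}_\pm$ or $4\circ2^{1+2m}$. Choose a nonzero bilinear form $B$ that $E$ preserves up to sign, and put
\[
 \Phi(w)=\sum_{y\in E}B(w,yw)^4.
\]
As $y$ runs over coset representatives for $Z(E)$, the forms $B(\cdot,y\,\cdot)$ afford distinct characters of $E$ and give a basis of all bilinear forms. So any other choice of $B$ is a multiple of one of them, and $F\Phi$ is $L$-invariant.

Over an algebraic closure, write $E$ in its usual monomial form and take $B$ to be the standard form. At a basis vector, $\Phi$ then has the value $2^m|Z(E)|\ne0$. Thus (1) and (2) give $q\le8$.
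\end{proof}

\section{Determination of the admissible pairs}\label{sec:determination}

\subsection{The case $r\ge5$}

\begin{proposition}\label{prop:five}
There is no admissible pair with $r\ge5$.
\end{proposition}

\begin{proof}
Here $q\ge11$, so \eqref{eq:odd} gives $T>11^{3n/4}>6^n$. If $k\ge5$, then $\sum d_i\le n/2$ and $k!<(3/2)^n$, contrary to \eqref{eq:order}. So $k<r$, and \eqref{eq:t} applies.

By Lemma~\ref{lem:galois}(1), an element of order $r$ has at least $r-1$ distinct eigenvalues. Hence a factor of degree at most $3$ has order prime to $r$, and for these factors $t(X)=1$. If $(k,e)\ne(1,1)$, the remaining degrees sum to at most $n/2$, which gives $T\le14^{n/2}<6^n$. Therefore $k=e=1$ and $n\ge4$.

By Lemma~\ref{lem:invariants}(3), $X=X_1$ is neither orthogonal nor a $2$-group. If it is an $s$-group with $s$ odd, then $a(X)<6^n$. The nonorthogonal quasisimple factors with $a(X)>11^{n-\lfloor n/4\rfloor}$ are
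\[
 (X,n)=(\Sp_4(3),4),\ (U_4(2),5),\ (6.U_4(3),6),\ (6.Suz,12),\ (2.A_7,4),\ (2.J_2,6).
\]
The first four require $q\equiv1\pmod3$, so $q\ge31$, and then $a(X)$ is too small for \eqref{eq:odd}. For the last two, \eqref{eq:odd} forces $q=11$ and $r=5$. But then $t(X)=505<11^3$ and $t(X)=28225<11^5$, respectively.
\end{proof}

\subsection{The case $r=2$}

\begin{proposition}\label{prop:two}
There is no admissible pair with $r=2$.
\end{proposition}

\begin{proof}
Here $q=p\equiv1\pmod8$ and $L=C$. A factor that is a $2$-group is extraspecial, since $|Z|_2\le2$.

If $p\ge41$, then \eqref{eq:order}, \eqref{eq:even} and Lemma~\ref{lem:orders} give $k=e=1$. The field $\F_{17}$ contains none of $\sqrt5$, $\sqrt{-3}$, $\sqrt{-7}$. So for $p=17$ there is at most one factor of degree $2$, and it has $a(X)\le24$. There is no factor of degree $3$, and $a(X)\le1920$ in degrees $4$ and $5$. With these values the same inequalities again give $k=e=1$.

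The factors $X$ that can be realized over $\F_p$ and satisfy $2a(X)>p^{\lceil n/2\rceil+1}$ are as follows.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $U_4(2)$, $\Sp_6(2)$, $2.\Sp_6(2)$, $2.O_8^+(2)$, $2.Co_1$, of degrees $6,7,8,8,24$, respectively.
\item $U_5(2)$ and $2.G_2(4)$, of degrees $10$ and $12$, with $p=17$.
\item $2^{1+8}_\pm$, with $p=17$.
\item $2^{1+6}_\pm$, with $p=17$.
\end{enumerate}

In (a), $X$ preserves a quadratic form and $|L:ZX|\le2$. The square of a $2$-element lies in $\pm X$, so each $2$-element multiplies the form by $\pm1$. A nonsingular vector is then not fused, because $\lambda^2\ne\pm1$.

In (b), the class lists give $t(X)=5914624$ and $t(X)=101974016$, respectively. In (c), the group $\Omega_8^\pm(2)$ has $2^{24}$ unipotent elements, so
\[
 2t(X)\le2^9\bigl(2^{24}+|\Omega_8^\pm(2)|\bigr)<17^9.
\]
Each of these contradicts \eqref{eq:even}.

In (d), choose a $2$-subgroup $Q\le L$ maximal subject to $U=C_W(Q)\ne0$. It is a Sylow subgroup of the stabilizer of every nonzero vector of $U$. By (A2), $U$ is covered by eigenspaces of dimension at most $\frac14\dim U$ belonging to elements of order $8$ in $N_L(Q)/Q$. So there are more than $17^3$ such elements.

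A Sylow $2$-subgroup of $N_L(Q)/Q$ acts freely on $U\setminus\{0\}$. It is therefore cyclic or generalized quaternion, and has at most four elements of order $8$. Hence there are more than $1200$ Sylow $2$-subgroups. But the odd part of $|L|$ is at most $405$.
\end{proof}

\subsection{The case $r=3$}

Now $T>q^{\lceil n/2\rceil}$, and either $q=7$ or $q\ge13$. No factor has a centre of order divisible by $3$.

Lemma~\ref{lem:galois}(1) excludes two further kinds of factor. On a Weil module for $\Sp_{2m}(3)$ with $m\ge2$, a transvection has only one of the eigenvalues $\lambda^{\pm1}$. On an $11$-dimensional module for $U_5(2)$, the torus $\{b\in\F_3^5:\sum b_i=0\}$ has the weights $0$ and $b_i+b_j$ with $i<j$, and this set is not closed under negation.

For all remaining factors, $t(X)<q^{d-2}$ if $d\ge9$. In smaller degrees, $t(X)$ is at most the following.
\[
\begin{array}{c|ccccccc}
 d&2&3&4&5&6&7&8\\ \hline
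 q=7&9&\text{no factor}&351&351&6561&177633&2\cdot10^7\\
 q\ge13&21&57&801&501&17361&177633&2\cdot10^7
\end{array}
\]
The bounds in the last row come from $\SL_2(5)$, $\PSL_2(7)$, $4\circ2^{1+4}$, $5^{1+2}$, $2.J_2$, $\Sp_6(2)$ and $2.O_8^+(2)$. The smaller bounds for $q=7$ come from $Q_8$, $2.A_7$, $A_7$ and $U_4(2)$.

\begin{lemma}\label{lem:single}
If $r=3$, then $k=e=1$.
\end{lemma}

\begin{proof}
Suppose that a $3$-element permutes the factors nontrivially. Then three factors are isomorphic. If they have degree $2$, they are copies of $\SL_2(5)$, and $q\ge19$. Now \eqref{eq:order} and Lemma~\ref{lem:orders} leave only $k=3$ and $n=8$. In all other cases we use \eqref{eq:t} and the table. Apart from $k=e=1$, the possibilities are:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $e=1$, $k\in\{2,3\}$, and each factor is $Q_8$ or $\SL_2(5)$, of degree $2$;
\item $e=1$, $k=2$, $q=7$, $X_1=Q_8$, and $X_2$ is $2.A_7$, $\Sp_6(2)$ or $2.O_8^+(2)$, of degree $4$, $7$ or $8$, respectively;
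\item $e=2$, $k=1$, $q=7$ and $X_1=2.O_8^+(2)$.
\end{enumerate}
In (c), all $3$-elements of $L$ lie in $X_1$, contrary to Lemma~\ref{lem:galois}(3).

In (a) and (b), every factor is self-dual. By Lemma~\ref{lem:invariants}(1), the $3$-elements of $L'$ preserve the tensor product of the invariant forms. If this form is symmetric, they have a quadratic invariant. Otherwise $W$ is the tensor product of a symplectic space and an orthogonal space of dimension at least $2$, or of three symplectic spaces. By \cite[Lemmas~3.8 and~7.2]{GLX}, such a product carries a nonzero quartic fixed by all isometries that preserve the tensor decomposition, including those that permute the three factors. Both alternatives contradict Lemma~\ref{lem:invariants}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Propositions~\ref{prop:admissible}, \ref{prop:five} and~\ref{prop:two} and Lemma~\ref{lem:single}, we have $r=3$ and a single factor $X$, of degree $n$. If $X$ is an $s$-group with $s\ge5$, then $q\ge31$ and $a(X)<q^{n/2}$, which is impossible.

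\medskip\noindent\textbf{Case 1: $X$ is quasisimple.}
By Lemma~\ref{lem:invariants}(3), $X$ is not orthogonal. The inequality $t(X)>q^{\lceil n/2\rceil}$ leaves $\SL_2(5)$ with $(n,q)=(2,19)$, the groups $2.A_6$ and $2.A_7$ with $(n,q)=(4,7)$, and the four cases below. The last column bounds the sum of the sizes of the $\lambda$-eigenspaces of all nontrivial $3$-elements.
\[
\begin{array}{c|c|c|l}
 X&n&q&\text{bound}\\ \hline
 U_3(3)&6&7&56q^3+672q^2\\
 2.J_2&6&19&560q^3+16800q^2\\
 U_5(2)&10&7,\,13&352q^5+42240q^4+7040q^3+1527680q^2\\
 2.G_2(4)&12&7&4160q^6+1397760q^4
\end{array}
\]
Each bound is less than $q^n-1$, so these four cases do not occur.

For $2.A_6$ and $2.A_7$, a Sylow $3$-subgroup has order $9$ and fixes no nonzero vector. It contains an element $y$ with eigenvalues $1,1,\lambda,\lambda^{-1}$, and it is normal in $N_L(\langle y\rangle)$. By the Frattini argument, the $\lambda$-eigenspaces of its elements must cover the plane $C_W(y)$. But they meet this plane in only two lines. Thus $X=\SL_2(5)$, and conclusion~(1) holds.

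\medskip\noindent\textbf{Case 2: $X$ is a $2$-group.}
By Lemma~\ref{lem:invariants}, $q=7$ and $X=2^{1+2m}_-$, and the $3$-elements of $L'$ lie in $N=N_{\Sp(W)}(X)$. For $m\ge3$, \cite[Lemma~6.8]{GLX} provides a vector $w\ne0$ such that $gw\ne3w$ for all $g\in N$. Since $-1\in N$ and $-3$ has order $3$ in $\F_7^\times$, this contradicts (A3).

So $m\le2$. The normalizer of $X$ in $\GL(W)$ is $\langle\lambda\rangle\times N$, where $N/X$ is $S_3$ for $m=1$ and $S_5$ for $m=2$. The group $L$ projects isomorphically onto a subgroup $L_0$ of $N$.

If $m=1$, then (A3) forces $L_0=N=2.S_4$. If $m=2$, we count as in \cite[Lemma~6.11]{GLX}. There are at least $49$ elements of order $3$ in $L_0$, and each element of order $3$ in $S_5$ has four lifts of order $3$. Hence $L_0/X$ has at least $13$ elements of order $3$, so it contains $A_5$.

In both cases $L_0$ has no quotient of order $3$. Therefore $L=L_0$, and conclusion~(2) holds.
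\end{proof}

\section{The remaining groups in characteristic $7$}\label{sec:seven}

\begin{proposition}\label{prop:seven}
In case \textup{(2)} of Theorem~\ref{thm:linear}, the group $H$ is not rational at both $2$ and $5$.
\end{proposition}

\begin{proof}
Elements of order $3$ or $5$ in $L$ fix no nonzero vector of $W$.

\medskip\noindent\textbf{Step 1: choose a prime $s$ and a subspace $U\le W$.}
We write $Y$ for the group induced on $U$ by its stabilizer. If $L=2.S_4$, put $s=2$ and $U=W$. If $L=2^{1+4}_-.A_5$, put $s=5$ and $U=W$.

If $L=X.S_5$ with $X=2^{1+4}_-$, put $s=2$ and $U=C_W(t)$, where $t$ is one of the ten noncentral involutions of $X$. For $0\ne u\in U$ we have $C_X(u)=\langle t\rangle$. So $C_L(u)$ lies in $C_L(t)$, which is the stabilizer of $U$ and has order $384$. The group $C_L(t)$ acts on each of the planes $U$ and $U^\perp$ as a $7'$-subgroup of $\SL_2(7)$, so $|Y|\le48$. Its kernel on $U$ is a $2$-group that acts faithfully on $U^\perp$ and is normalized there by an element of order $3$. This kernel therefore has order at most $8$, and so $Y=2.S_4$.

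Let $C_U$ be the pointwise stabilizer of $U$ in $H$, and let $D$ be a Sylow $s$-subgroup of $C_U$. In all three cases $C_W(D)=U$, and $D$ is a Sylow subgroup of $C_H(u)$ for every $0\ne u\in U$.

\medskip\noindent\textbf{Step 2: show that $C_V(D)=U$.}
Suppose not. Then there is a $D$-orbit $O\ne\{1\}$ of indices such that the space $U'$ of $D$-fixed vectors supported on $O$ is nonzero. Choose $O$ of length one if possible, and fix $j\in O$. Let $M$ be the stabilizer of $O$ in $N_{H_1}(D)$. It acts on both $U$ and $U'$.

We claim that, for nonzero $u\in U$ and $w\in U'$, some element of $M$ multiplies both vectors by $\lambda$. If $O=\{j\}$, then a $3$-element multiplying $u+w$ by $\lambda$ lies in $H_1\cap H_j$. The Frattini argument in this group gives the claim. Otherwise $W$ is the only $D$-invariant block containing a nonzero fixed vector, so $N_H(D)\le H_1$. It follows that $D$ is a Sylow subgroup of $C_H(u+w)$, and the Frattini argument applies in $H$.

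Projection identifies $U'$ with the nondegenerate subspace $C_{W_j}(D\cap H_j)$, and $M=D(M\cap H_j)$. So the group $\overline M$ induced on $U'$ is symplectic and is isomorphic to a section of $L$.

A Sylow $3$-subgroup of $C_M(u)$ lies in $C_U$. If it acted trivially on $U'$, then the claim and Lemma~\ref{lem:lines}(2) would put the scalar $\lambda$ in $\overline M$. This is impossible in a symplectic group. Hence the image $\overline M_0$ of $M\cap C_U$ is a normal subgroup of $\overline M$ of order divisible by $3$. As $|L|_3=3$, it contains every element of order $3$. The $\lambda$-eigenspaces of these elements are totally isotropic and cover $U'$, so there are at least $|U'|^{1/2}+1$ of them.

On the other hand, $s\nmid|\overline M_0|$, because $D$ acts trivially on $U'$. If $s=2$, then $|\overline M_0|$ divides $15$, and $\overline M_0$ has only two elements of order $3$. If $s=5$, then $U'\cong W_j$, and $\overline M_0$ is a subgroup of $L$ with at least $50$ elements of order $3$. As in the preceding proof, it maps onto $A_5$. Both cases are contradictory.

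\medskip\noindent\textbf{Step 3: find an irrational $s$-element.}
Choose an $s$-element $g$ that stabilizes $U$ and normalizes $D$, and whose image in $Y$ has order $8$ if $s=2$ and order $5$ if $s=5$.

If $s=2$, the Brauer trace of $g$ on $U$ is $\pm\sqrt2$. By Step~2, this is the average of the Brauer character of $V$ over $gD$. So $H$ is not rational at $2$.

If $s=5$, let $f$ be the class function on $A_5$ with values $1$ and $-1$ on the two classes of elements of order $5$, and $0$ elsewhere. Inflate $f$ to $H_1$ and put $\theta=f^H$. Then $\theta(h^2)=-\theta(h)$ for every $5$-element $h$. So $\theta$ vanishes on rational $5$-elements.

Now average $\theta$ over $gD$. The first block contributes $\pm1$. For $j\ne1$, the elements of $gD$ that stabilize $W_j$, if there are any, form a coset of $D\cap H_j$. By Step~2, $D\cap H_j$ acts nontrivially on $W_j$. Since $|L|_5=5$, this coset maps uniformly onto a subgroup of order $5$, on which $f$ sums to zero. The average is therefore $\pm1$, and $H$ is not rational at $5$.
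\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

It remains to verify the hypothesis on $\Lie(p)$ in Theorem~\ref{thm:linear} and to construct examples.

\begin{lemma}\label{lem:lie}
Let $p\ge7$. A group $H$ has no composition factor in $\Lie(p)$ if either of the following holds.
\begin{enumerate}
\item $H$ is rational at an odd prime $s$ with $(p^2-1)_s\ge5$.
\item $p\equiv\pm1\pmod8$, and $H$ is rational at $2$ and at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose otherwise. After passing to a quotient, we may assume that $S\in\Lie(p)$ is a direct factor of a minimal normal subgroup. Put $A=N_H(S)/C_H(S)$. An element of $S$ that is rational in $H$ is rational in $A$.

Let $\zeta\in\F_{p^2}$ have order $(p^2-1)_s$ in case (1), and order $8$ in case (2). Then $\zeta^p=\zeta^{\pm1}$. Choose an element with eigenvalues $\zeta^{\pm1}$ in a long root $\SL_2(p)$, and let $y\in S$ be its image. Consider the Lie algebra of the ambient simple algebraic group. On it, the eigenvalues of $y$ other than $1$ are $\zeta^{\pm2}$, once each, and $\zeta^{\pm1}$, each with multiplicity $b=2h^\vee-4$, where $h^\vee$ is the dual Coxeter number.

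Automorphisms of $S$ raise these eigenvalues to powers of $p$, so they preserve their multiset. In case (1), rationality of $y$ forces $b=1$, although $b$ is even. In case (2), comparing $\zeta$ with $\zeta^3$ gives $b=0$. Thus $S=\PSL_2(p^f)$.

We then have $\PGL_2(p)\le A$. For even $f$, this group lies in $S$. For odd $f$, rationality of the unipotent elements forces $A$ to contain the diagonal automorphisms.

An element $y\in\PGL_2(p)$ of order $8$ has adjoint eigenvalues $1,\zeta^{\pm1}$, for a suitable choice of $\zeta$. So it is irrational in $A$. Choose a character $\psi$ of $A$ with $\psi(y)\notin\mathbb Q$, and an involution $z\in S$ inverting $y$. Lift $y$ to $g\in N_H(S)$ so that $\langle g,z\rangle$ is a $2$-group. Let $\theta$ be the character of $H$ induced from the inflation of $\psi$. Since $z$ centralizes the other conjugates of $S$,
\[
 \theta(g)-\theta(gz)=\psi(y)-\psi(yz).
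\]
The right side is irrational, because $yz$ is an involution. This contradicts rationality at $2$.
\end{proof}

In the following proofs, we apply Theorem~\ref{thm:linear} to the action of $G$ on a chief factor of $p$-power order.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that such a group $G$ exists and that $(p-1)_r\ge5$. Then $p\ge11$, and $\F_p^\times$ contains an element $\lambda$ of order $\ell$. Lemma~\ref{lem:lie} and Theorem~\ref{thm:linear} give $p=19$ and $|L|_3=3$. But rationality at $p$ also makes each vector of $W$ conjugate under $L$ to its multiple by a scalar of order $9$. This is a contradiction.

For the converse there are three cases. If $(p-1)_r\le2$, take $G=\AGL_1(p)$.

If $r=2$ and $(p-1)_2=4$, let $H$ be generated by the monomial matrices in $\SL_2(p)$ and the scalars of odd order. Take $G=\F_p^2\rtimes H$. Its Sylow $2$-subgroup is $Q_8$, so $G$ is rational at $2$. The orbits of the monomial group on nonzero vectors $(a,b)$ are the level sets of $(ab)^2$. They are invariant under the scalars of order $4$, so $G$ is rational at $p$.

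If $r=3$ and $(p-1)_3=3$, take
\begin{equation}\label{eq:example}
 G=\F_p^2\rtimes\{h\in\GL_2(p):\det h\text{ is a cube}\}\le\GL_3(p).
\end{equation}
A nontrivial $3$-element has order $3$ and is conjugate into $\SL_2(p)$, where it is real. The upper unitriangular group $P$ is a Sylow $p$-subgroup. Let $u\in P$, and let $m$ be prime to $p$. If $u\notin Z(P)$, then $\operatorname{diag}(m^2,m,1)$ conjugates $u$ into $u^mZ(P)$, which is the $P$-class of $u^m$. If $u\in Z(P)$, then $\operatorname{diag}(m,m^{-1},1)$ conjugates $u$ to $u^m$. So $G$ is rational at $3$ and at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Condition (1) is necessary by Theorem~\ref{thm:two}. Suppose that $G$ exists, that $3\in\pi$ and $p\equiv1\pmod3$, and that some $s\in\pi$ divides $p+1$. Then $s\ge5$. Lemma~\ref{lem:lie}(1) and Theorem~\ref{thm:linear}, with $r=3$, give $p\in\{7,19\}$. For $p=7$ there is no such $s$, and $p=19$ violates (1). So (2) is necessary.

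Conversely, assume (1) and (2). If no member of $\pi$ divides $p-1$, take $\AGL_1(p)$. Otherwise $3\in\pi$ and $(p-1)_3=3$. The only members of $\pi$ that divide the order of the group \eqref{eq:example} are then $3$ and $p$, so this group is an example.

If $\pi$ consists of all odd primes, the conditions say that $p-1$ is a power of $2$, or that $(p-1)/3$ and $p+1$ both are. The second alternative holds only for $p=7$. The prime $2$ is realized by $C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $p\ge7$. By Theorem~\ref{thm:two}, $p-1$ divides $12$, so $p$ is $7$ or $13$. Theorem~\ref{thm:odd} with $\pi=\{3,7,13\}$ excludes $13$. For $p=7$, Lemma~\ref{lem:lie}(2) allows us to apply Theorem~\ref{thm:linear} with $r=3$. Proposition~\ref{prop:seven} then shows that $G$ fails to be rational at $2$ or at $5$, a contradiction.
\end{proof}

\end{document}
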